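\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\jq}{\langle q\rangle}

\begin{document}

\begin{center}
{\Large\bf Unitarity and collapse in higher-derivative theories\\[2mm]
with polynomial interactions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, outside a set of couplings of measure zero, which Lagrangians $\frac12|\ddot q|^2-V(q,\dot q)$ with polynomial $V$ define a unique unitary evolution. The number of degrees of freedom is arbitrary and no integrability is assumed. The answer depends only on the sign of the highest pure velocity term. We also solve the borderline case of the Pais--Uhlenbeck oscillator with the interaction $\alpha q^4/4+\beta q^2\dot q^2/2\not\equiv0$. Its Hamiltonian is essentially self-adjoint, and all its classical trajectories are regular, exactly when $\beta>0$.
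\end{abstract}

\section{Introduction.}

The energy of a nondegenerate theory with higher derivatives (HD) is unbounded in both directions. For the free oscillator of Pais and Uhlenbeck \cite{PU} this does no harm. With interactions, a trajectory may reach infinity in a finite time, and the Schr\"odinger equation may fail to determine a unitary evolution. One would like to know for which interactions this happens.

A simple model in which to ask the question is
\begin{equation}\label{model}
L=\frac12\left[\ddot q^2-(\Omega_1^2+\Omega_2^2)\dot q^2+\Omega_1^2\Omega_2^2q^2\right]
-\frac\alpha4q^4-\frac\beta2q^2\dot q^2-\frac\gamma4\dot q^4,\qquad \Omega_{1,2}>0 .
\end{equation}
Smilga studied it for $\Omega_1=\Omega_2$ and $\gamma=0$. He found numerically an island of stability around the origin and reported singular trajectories outside it \cite{benign}. In \cite{source} he argued from a variational estimate that for $\alpha,\beta\ge0$, not both zero, the quantum Hamiltonian nevertheless has a ground state and the evolution is unitary, and that unitarity is lost for the other signs. A variational estimate bounds the bottom of the spectrum only from above, however, and it is now known that such Hamiltonians never have a ground state \cite{RV,review}. Unitarity has to be decided by other means.

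Many interacting systems with harmless ghosts have been found since; see \cite{review}. The first was the integrable model of \cite{RS}. Models with bounded classical motion were constructed in \cite{DMV}. Quantum stability was recently established in models of this kind \cite{DFHMV,EP}; in particular, Ref.~\cite{DFHMV} obtains unitarity and a pure point spectrum for a polynomial interaction. These results rest on a second integral of motion, which exists only for specially chosen interactions. Bounded interactions \cite{Pavsic} cannot spoil self-adjointness. For non-integrable polynomial interactions the evidence is mostly numerical \cite{numer}. Closest to our work is that of Damour and Smilga \cite{DS}, who argued that a quartic velocity term of one sign gives regular classical dynamics in HD models related to the modified KdV equation. On the negative side, classical blow-up has been proved for fourth-order equations with a superlinear force \cite{GP}. The accompanying quantum collapse is usually inferred from the analogy with falling to the centre.

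We consider the general Lagrangian
\begin{equation}\label{L}
L=\frac12|\ddot q|^2-V(q,\dot q),\qquad q\in\R^n,
\end{equation}
with a real polynomial $V(q,x)$. Its canonical Hamiltonian $\hat H$ acts on the Schwartz space $\Sch\subset L^2(\R^{2n})$, with the ordinary positive norm. We use two terms.
\begin{itemize}
\item The system is {\it benign} if every classical trajectory exists for all times and $\hat H$ is essentially self-adjoint. Then $\hat H$ generates a unique unitary evolution.
\item The system {\it collapses} if a nonempty open set of initial data reaches infinity in a finite time and $\hat H$ is not essentially self-adjoint. Then a unitary evolution either does not exist or depends on extra boundary conditions at infinity.
\end{itemize}

The main results of this paper are the following.

\begin{theorem}\label{T1}
Let $V$ have total degree $d\ge3$, and let $V_*(x)$ be the sum of its monomials of degree $d$ that do not contain $q$.

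{\rm(a)} If $V_*(x)>0$ for all $x\ne0$, the system is benign. Moreover, the evolution preserves $\Sch$, and for initial states in $\Sch$ the mean value of every polynomial observable grows at most exponentially in time.

{\rm(b)} If $V_*(x)<0$ for some $x$, the system collapses.
\end{theorem}

All other coefficients of $V$ are arbitrary, and both conditions are open. The only polynomials left out are those with $\min_{|x|=1}V_*=0$, a nowhere dense set of measure zero. The model of \cite{source} lies in this set, and it is settled by the second theorem.

\begin{theorem}\label{T2}
Let $n=1$ and $V=\frac12c(q)x^2+U(q)$, with polynomials $c$ and $U$.

{\rm(a)} If $c>0$ on $\R$ and $\deg U\le\deg c+2$, the system is benign.

{\rm(b)} If $c$ is constant and $\deg U\ge3$, the system collapses.

{\rm(c)} If $c$ is quadratic with negative leading coefficient and $\deg U\le4$, the system collapses.
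\end{theorem}

Together, the two theorems give the complete phase diagram of (\ref{model}).

\section{Free theory}

With $x=\dot q$, and with the momenta $P$ and $p$ conjugate to $q$ and $x$, the Ostrogradsky Hamiltonian of (\ref{L}) is
\begin{equation}\label{H}
H=x\cdot P+\frac12|p|^2+V(q,x).
\end{equation}
The operator $\hat H$ is obtained by substituting $P=-i\partial_q$ and $p=-i\partial_x$. There is no ordering ambiguity. We write $z=(q,x,p,P)$ and denote the time derivative along the classical flow by
\begin{equation}\label{X}
X=x\cdot\partial_q+p\cdot\partial_x-(P+\partial_xV)\cdot\partial_p-\partial_qV\cdot\partial_P .
\end{equation}

For $\alpha=\beta=\gamma=0$ and $\Omega_1>\Omega_2$, the model (\ref{model}) has the levels $(n_1+\frac12)\Omega_1-(n_2+\frac12)\Omega_2$ with integer $n_{1,2}\ge0$. There is no lowest level, and no interaction can create one \cite{RV,review}. Indeed, take a normalized $\psi\in\Sch$ with $\langle x\rangle\neq0$. The state $e^{ik\cdot q}\psi$ has the mean energy $\langle\hat H\rangle+k\cdot\langle x\rangle$, which takes all real values.

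The free theory is benign for a different reason. The positive function $N=1+|z|^2$ is not conserved, but it satisfies $|XN|\le CN$. A trajectory therefore needs at least a fixed time to pass from $N=R$ to $N=2R$, however large $R$ is. This property can survive a generic perturbation, which a second conservation law cannot.

\section{Two criteria}

Classical completeness and essential self-adjointness are not equivalent in general. We prove two lemmas, each of which gives a classical and a quantum conclusion from a single inequality. Below, $C$ denotes various positive constants, and $a\asymp b$ means $C^{-1}a\le b\le Ca$.

\subsection{Weyl symbols}

Assign to each canonical variable $z_j$ a {\it scale} $\ell_j(z)\ge C^{-1}$. A positive function $m$ is a {\it weight} if
\begin{itemize}
\item $m(z')\asymp m(z)$ whenever $|z'_j-z_j|\le C^{-1}\ell_j(z)$ for all $j$;
\item $m(z')\le Cm(z)(1+|z-z'|)^C$ for all $z,z'$.
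\end{itemize}
We require the scales themselves to be weights, and put $h=\max(\ell_j\ell_{j'})^{-1}$, where the maximum is over conjugate pairs. Up to a constant factor, $\sum dz_j^2/\ell_j^2$ is then a slowly varying temperate metric that satisfies the uncertainty principle. The class $S(m)$ consists of the smooth functions $a$ with $|\partial^{I}a|\le C_I\,m\prod_j\ell_j^{-I_j}$ for every multi-index $I$. We denote the Weyl quantization of $a$ by $\hat a$.

We use three standard facts \cite[Theorems 18.6.3, 18.6.7 and 18.5.4]{Hor}.
\begin{itemize}
\item[(W1)] If $a\in S(1)$, then $\hat a$ is bounded on $L^2$.
\item[(W2)] If $0\le a\in S(1/h)$, then $\hat a\ge-C$ on $\Sch$ (the sharp G\aa rding inequality).
\item[(W3)] If $a\in S(m_1)$ and $b\in S(m_2)$, the symbol of $\hat a\hat b$ is $ab$ modulo $S(m_1m_2h)$. If $H\in S(m_1)$, then $Xb\in S(m_1m_2h)$, and the symbol of $i[\hat H,\hat b]$ is $Xb$ modulo $S(m_1m_2h^2)$.
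\end{itemize}
All these operators preserve $\Sch$. The bounds depend only on finitely many $C_I$ and on the constants in the definition of a weight. In particular, they are uniform over bounded families of symbols.

Most often the scales will come from {\it dimensions} $[z_j]>0$ assigned to the variables:
\begin{equation}\label{homog}
r=1+\sum_j|z_j|^{1/[z_j]},\qquad \ell_j=r^{[z_j]} .
\end{equation}
All powers of $r$ are then weights. A function has dimension $w$ if it is homogeneous of degree $w$ under the dilations $z_j\to\lambda^{[z_j]}z_j$. A polynomial whose monomials have dimension at most $w$ belongs to $S(r^w)$.

We fix a smooth even function $\chi$ that equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and is nonincreasing on $[0,\infty)$.

\subsection{A criterion of unitarity}

The first lemma is a variant of the commutator method of Nelson and of Faris and Lavine \cite{FL}. It needs only a one-sided inequality, and only up to a multiple of $H$.

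\begin{lemma}\label{L1}
Let $H\in S(M)$ with $Mh^2\le C$. Suppose that for $R\ge1$ there are real compactly supported functions $b_R$, bounded in $S(1)$, and $g_R$, bounded in $S(h)$. Suppose that $b_R=1$ on any given compact set when $R$ is large, and that
\begin{equation}\label{crit}
Xb_R\ \ge\ g_RH-C
\end{equation}
with $C$ independent of $R$. If such functions exist also for the Hamiltonian $-H$, the system is benign.
\end{lemma}

{\it Proof.} On a trajectory of energy $E$ we have $\dot b_R\ge-C(1+|E|)$. Given any point of the trajectory, choose $R$ so that $b_R=1$ there. The trajectory then stays in the compact support of $b_R$ for a further time that depends only on $E$. Hence it exists for all positive times.

The function $Xb_R-g_RH+C$ is nonnegative and bounded in $S(1/h)$. By (W1)--(W3),
\begin{equation}\label{op}
i[\hat H,\hat b_R]-\frac12\left(\hat H\hat g_R+\hat g_R\hat H\right)\ \ge\ -C_1 ,
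\end{equation}
with $C_1$ independent of $R$. Each product on the left has a Schwartz kernel, so (\ref{op}) holds on all of $L^2$.

Let $\hat H^*\psi=-i\lambda\psi$ with $\lambda>0$ and $\|\psi\|=1$. The mean value of the anticommutator in this state is zero, and (\ref{op}) becomes
\[
2\lambda\,\langle\psi,\hat b_R\psi\rangle\le C_1 .
\]
The operators $\hat b_R$ are uniformly bounded, and $b_R\to1$ as tempered distributions. Hence $\hat b_R\to1$ weakly, and $2\lambda\le C_1$. Thus $\ker(\hat H^*+i\lambda)=0$ for large $\lambda$. The dimension of this kernel is the same for all $\lambda>0$ \cite[Theorem X.1]{ReS}, so one deficiency index vanishes. The same argument for $-H$ covers negative times and the other index. \hfill$\square$

\subsection{A criterion of collapse}

The second lemma is a positive commutator estimate at a sink at infinity, in the spirit of \cite{Melrose}. The link between incomplete flows and loss of self-adjointness was studied for operators on closed manifolds in \cite{CLT}.

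Choose dimensions such that
\begin{equation}\label{sigma}
\sigma:=\min\left([q]+[P],\,[x]+[p]\right)>1
\end{equation}
and every monomial of $H$ has dimension at most $\sigma+1$. With the scales (\ref{homog}) we have $h=r^{-\sigma}$ and $H\in S(r^{\sigma+1})$. Each monomial term of $X$ raises the dimension by at most $1$. Let $X_0$ be the sum of the terms that raise it by exactly $1$.

An {\it escape cone} is an open dilation-invariant set $\Gamma\not\ni0$, together with a smooth function $\rho>0$ of dimension $1$ and finitely many smooth dimensionless functions $f_i$ on $\Gamma$, such that
\begin{itemize}
\item the set $K=\{z\in\Gamma:\ \rho=1,\ \text{all }f_i\ge0\}$ is compact and contains a point $z_0$ where all $f_i>0$;
\item on $K$ we have $X_0\rho>0$, and $X_0f_i>0$ wherever $f_i=0$.
\end{itemize}

\begin{lemma}\label{L2}
If an escape cone exists, the system collapses.
\end{lemma}

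{\it Proof.} By compactness there is $\delta>0$ such that all $f_i(z_0)>\delta$ and, on $K$, $X_0\rho\ge2\delta$ everywhere and $X_0f_i\ge\delta$ where $f_i\le\delta$. The terms of $X-X_0$ have lower dimension. Therefore, on the dilates of $K$ with $\rho$ large enough, $X\rho\ge\delta\rho^2$, and $Xf_i\ge0$ where $f_i\le\delta$.

Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,\frac12]$ and $\theta=1$ on $[1,\infty)$. Put
\[
F_R=e^{-1/(\delta\rho)}\,\theta(\rho/R)\prod_i\theta(f_i/\delta)
\]
on $\Gamma$, and $F_R=0$ elsewhere. For large $R$,
\begin{equation}\label{XF}
0\le F_R\le1,\qquad XF_R\ge F_R .
\end{equation}
A bounded quantity cannot grow like $e^t$ forever. Every trajectory that starts in the open set $\{F_R>0\}$ therefore blows up.

The family $F_R$ is bounded in $S(1)$ and is supported where $r\ge R/C$. So $R^{\sigma-1}F_R$ is bounded in $S(r^{\sigma-1})$, and $R^{\sigma-1}(XF_R-F_R)$ is nonnegative and bounded in $S(1/h)$. The remainder in (W3) for $i[\hat H,R^{\sigma-1}\hat F_R]$ is bounded in $S(1)$. Thus, on $\Sch$,
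\[
i[\hat H,\hat F_R]\ \ge\ \hat F_R-CR^{1-\sigma}.
\]
Fix $R$ so large that $CR^{1-\sigma}\le\frac12$, and put $B=\hat F_R-\frac12$. Then
\begin{equation}\label{form}
2\,{\rm Im}\,\langle B\psi,\hat H\psi\rangle\ \ge\ \langle\psi,B\psi\rangle .
\end{equation}
Since $B$ is bounded, (\ref{form}) extends to the domain of the closure of $\hat H$.

Suppose that this closure is self-adjoint. For $\psi\in\Sch$, the state $\psi_t=e^{-it\hat H}\psi$ stays in its domain, and (\ref{form}) says that $\frac d{dt}\langle\psi_t,B\psi_t\rangle\ge\langle\psi_t,B\psi_t\rangle$. As $B$ is bounded, this forces $\langle\psi,B\psi\rangle\le0$ for all $\psi\in\Sch$.

Now let $\psi$ be the coherent state centred at the dilate $z_\lambda$ of $z_0$. The mean value of $\hat F_R$ is the average of $F_R(z_\lambda+z)$ over a fixed Gaussian distribution of $z$. All dimensions are positive, so $F_R(z_\lambda+z)\to1$ for each $z$ as $\lambda\to\infty$. Hence $\langle\psi,B\psi\rangle\to\frac12$, a contradiction. \hfill$\square$

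\section{Interacting theory.}

\subsection{Positive velocity term}

We prove Theorem \ref{T1}(a). The point is that the energy, although indefinite, bounds $x$ and $p$ in terms of $q$ and $P$, and these two variables change slowly.

Take $[q]=[x]=1$, $[p]=d/2$ and $[P]=d-1$. Then $H\in S(M)$ with $M=r^d$, while $h=r^{-1-d/2}$ and $Mh^2=r^{-2}$. Positivity of $V_*$ and Young's inequality give, for some $\delta>0$,
\[
V\ge2\delta|x|^d-C(1+|q|^d),\qquad |x\cdot P|\le\delta|x|^d+C|P|^{d/(d-1)} .
\]
Consequently
\begin{equation}\label{coerc}
|p|^2+|x|^d\le C\left(1+|H|+|q|^d+|P|^{d/(d-1)}\right).
\end{equation}
Put $D=2d(d-1)$ and consider the polynomial
\begin{equation}\label{N}
N=1+H^{2(d-1)}+|q|^{D}+|P|^{2d}.
\end{equation}
By (\ref{coerc}), $N\asymp r^D$, and so $N\in S(N)$. Since $XH=0$,
\[
XN=x\cdot\partial_q|q|^D-\partial_qV\cdot\partial_P|P|^{2d}.
\]
Every monomial here has dimension at most $D$. Hence $XN\in S(N)$, and in particular $|XN|\le CN$, as in the free theory. The functions $b_R=\chi(N/R)$ and $g_R=0$ satisfy the conditions of Lemma \ref{L1} for both $H$ and $-H$. The system is benign.

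It remains to bound the observables. Fix an integer $k\ge1$, and for $0<\epsilon\le1$ put $m_\epsilon=N^k/(1+\epsilon N)^k$. Uniformly in $\epsilon$, this is a weight, and both $m_\epsilon$ and $Xm_\epsilon$ belong to $S(m_\epsilon)$. For $a\in S(m_\epsilon)$, (W3) gives $\hat a=\widehat{(a/m_\epsilon)}\,\hat m_\epsilon+\hat a_1$ with $a_1\in S(m_\epsilon h)$. Repeat this step $j$ times, where $N^kh^j\le C$. We obtain
\begin{equation}\label{dom}
\|\hat a\psi\|\le C\left(\|\hat m_\epsilon\psi\|+\|\psi\|\right)
\end{equation}
uniformly in $\epsilon$. By (W3), this applies to the operator $[\hat H,\hat m_\epsilon]$. For fixed $\epsilon$ this commutator and $\hat m_\epsilon$ are bounded, and $\hat m_\epsilon$ preserves the core $\Sch$. Therefore
\[
\hat m_\epsilon\psi_t=e^{-it\hat H}\hat m_\epsilon\psi+i\int_0^te^{-i(t-t')\hat H}[\hat H,\hat m_\epsilon]\,\psi_{t'}\,dt' .
\]
For $\psi\in\Sch$, Gronwall's inequality gives $\|\hat m_\epsilon\psi_t\|\le C_\psi e^{C|t|}$, uniformly in $\epsilon$.

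Given a polynomial $O$, choose $k$ with $O\in S(N^k)$, apply (\ref{dom}) to $a=O/(1+\epsilon N)^k$, and let $\epsilon\to0$. The result is $\|\hat O\psi_t\|\le C_\psi e^{C|t|}$. As $O$ is arbitrary, $\psi_t\in\Sch$. \hfill$\square$

\subsection{Negative velocity term}

We prove Theorem \ref{T1}(b) by constructing an escape cone. Put $s=2/(d-2)\le2$ and take
\[
[q]=3s/4,\qquad [x]=s,\qquad [p]=s+1,\qquad [P]=s+2 .
\]
Then $\sigma=2s+1$. The part of $H$ of highest dimension $\sigma+1=ds$ is $H_0=x\cdot P+\frac12|p|^2+V_*(x)$. The first and last terms of (\ref{X}) raise the dimension by at most $s/4<1$, so
\[
X_0=p\cdot\partial_x-(P+\nabla V_*)\cdot\partial_p .
\]
This flow conserves $q$, $P$ and $H_0$.

On $\Gamma=\{x\ne0\}$ put $\rho=|x|^{1/s}$. We use dimensionless variables like those introduced by McGehee for the triple collision \cite{McG}:
\[
e=\frac x{|x|},\qquad \frac p{|x|^{d/2}}=ve+u\quad(u\perp e),\qquad
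\Pi=\frac P{|x|^{d-1}},\qquad \eta=\frac{H_0}{|x|^d},\qquad \xi=\frac q{|x|^{3/4}} .
\]
They are related by $\eta=\frac12(v^2+|u|^2)+V_*(e)+\Pi\cdot e$. Let a prime denote $|x|^{1-d/2}X_0$, and let $G(e)$ be the gradient of $V_*$ along the unit sphere. Then
\begin{align*}
&|x|'=v|x|,\qquad e'=u,\qquad (ve+u)'=-\Pi-\nabla V_*(e)-\tfrac d2v\,(ve+u),\\
&\Pi'=-(d-1)v\Pi,\qquad \eta'=-d\,v\eta,\qquad \xi'=-\tfrac34v\xi .
\end{align*}
Put $\zeta=\eta^2+|\Pi|^2+|\xi|^2$. The set $\{\zeta\le1,\ \rho=1\}$ is compact, and $\zeta'\le-\frac32v\zeta$ where $v>0$.

On the set $\zeta=0$, Euler's identity gives $e\cdot\nabla V_*(e)=d\,V_*(e)=-\frac d2(v^2+|u|^2)$. There we find
\[
v'=\left(1+\tfrac d2\right)|u|^2,\qquad
(u\cdot G)'=-|G|^2-\left(1+\tfrac d2\right)v\,u\cdot G+u\cdot G' ,
\]
with $|G'|\le C|u|$. For all small $\epsilon>0$ it follows that
\begin{equation}\label{mono}
(v-\epsilon\,u\cdot G)'\ \ge\ \tfrac12|u|^2+\tfrac\epsilon2|G|^2\qquad\text{at }\zeta=0 .
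\end{equation}

Let $-v_1^2/2$, with $v_1>0$, be the minimum of $V_*$ on the unit sphere. By Sard's theorem, we can choose $v_0\in(0,v_1)$ so that $-v_0^2/2$ is not a critical value of $V_*$ on the sphere. Take $\epsilon$ so small that also $\epsilon|u\cdot G|\le v_0/2$ for $\zeta\le1$, and define
\[
f_1=v-\epsilon\,u\cdot G-v_0,\qquad f_2=\delta-\zeta,\qquad 0<\delta\le1 .
\]

Where $f_1,f_2\ge0$ we have $v\ge v_0/2$. Hence $\rho'>0$ there, and $f_2'>0$ when $f_2=0$. Next let $\zeta=f_1=0$. If $u=G=0$, then $v=v_0$, and $V_*(e)=-v_0^2/2$ is a critical value, which we excluded. So (\ref{mono}) gives $f_1'>0$. By compactness, $f_1'>0$ on the whole set $\{f_1=0,\ \zeta\le\delta\}$ if $\delta$ is small.

Finally, both $f_i$ are positive at the point where $e$ minimizes $V_*$, $v=v_1$ and $u=\Pi=\xi=0$. We have an escape cone, and Lemma \ref{L2} applies. \hfill$\square$

\subsection{The benign borderline}

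We turn to Theorem \ref{T2}(a). The estimate (\ref{coerc}) is lost, and we use a one-sided inequality in its place.

Let $k=\deg c$ and $\jq=\sqrt{1+q^2}$, so that $c\asymp\jq^k$. In this subsection a prime is an ordinary derivative. We have $|c^{(j)}|\le C_j\,c\,\jq^{-j}$ and $|U^{(j)}|\le C_j\,c\,\jq^{2-j}$. Define
\[
\omega=\sqrt{(c'/c)^2+\jq^{-4}},\qquad w_\pm(q)=\exp\Big(\pm\int_0^q\omega\Big),\qquad N_\pm=\pm Pw_\pm(q).
\]
Then $|\omega^{(j)}|\le C_j\jq^{-1-j}$. Also $\omega=k/|q|+O(q^{-2})$ at infinity, so $w_\pm c\ge C^{-1}$. Using $xP=H-p^2/2-V$, we obtain the identity
\begin{equation}\label{key}
XN_\pm=\omega w_\pm H-\frac12\,\omega w_\pm p^2-\frac12\,w_\pm c\Big(\omega\pm\frac{c'}c\Big)x^2\mp(w_\pm U)' .
\end{equation}
The terms containing $p$ and $x$ explicitly are both nonpositive. This is what prevents the collapse.\footnote{For example, if $U=0$ and the energy is zero, both $N_\pm$ are nonincreasing. Then $|P|\le Cc(q)$, and the energy relation gives $|\dot q|\le2|P|/c\le2C$ at all later times.} We now construct the functions required by Lemma \ref{L1}.

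\medskip
{\it The scales.} Put
\[
M=c\jq^2+cx^2+p^2+\frac{P^2}c,\qquad
\ell_q=\jq,\quad \ell_x=\sqrt{M/c},\quad \ell_p=\sqrt M,\quad \ell_P=\sqrt{Mc}\,.
\]
Here $\sqrt M$ is the length of the vector $(\sqrt c\jq,\sqrt c\,x,p,P/\sqrt c)$. A shift of $q$ by a small fraction of $\ell_q$ changes $c$ and $\jq$ by bounded factors. A shift of $x$, $p$ or $P$ by a small fraction of its scale changes this vector by the same fraction of its length. Arbitrary shifts change $\jq$, $c$ and $M$ by polynomially bounded factors, because $M\ge c\ge C^{-1}$. Thus $M$ and the scales are weights. Term by term, $H,M\in S(M)$. Moreover,
\[
Mh^2=\max\left(\frac1{c\jq^2},\,\frac cM\right)\le C .
\]

Let $y=P/(c\jq)$ and $Z=\{|H|\le M/8\}$. On $Z$,
\[
\frac{p^2+cx^2}2=H-xP-U\le\frac M8+\frac{cx^2}4+\frac{P^2}c+Cc\jq^2 .
\]
It follows that $p^2+cx^2\le M/2+Cc\jq^2(1+y^2)$, and hence that $M\asymp c\jq^2(1+y^2)$ on $Z$. In particular,
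\begin{equation}\label{shell}
|x|\le C\jq(1+|y|),\qquad \ell_P\asymp c\jq+|P|\qquad\text{on }Z .
\end{equation}

\medskip
{\it The cutoffs.} Let $\theta_\pm(y)$ equal $1-\chi(y)$ for $\pm y>0$, and zero otherwise. Put
\begin{align*}
a_R&=\chi(y)\,\chi(\jq/R)+\sum_\pm\theta_\pm(y)\,\chi(N_\pm/R),\\
b_R&=\chi_0\,a_R+(1-\chi_0)\,\chi(M/R),\qquad \chi_0=\chi(16H/M).
\end{align*}
Clearly $b_R=1$ on a given compact set when $R$ is large. On the support of $\theta_\pm$ we have $|y|\ge1$ and
\begin{equation}\label{Npm}
N_\pm=w_\pm c\jq|y|\ge C^{-1}\jq|y| .
\end{equation}
So $a_R$ has compact support in the $(q,P)$ plane. Since $\chi_0$ is supported in $Z$, where $M$ is controlled by $q$ and $P$, the function $b_R$ has compact support.

Each $q$-derivative of $a_R$ gains a factor $\jq^{-1}$. Each $P$-derivative gains either $(c\jq)^{-1}$, at points with $1\le|y|\le2$, or $|P|^{-1}$, at points with $|y|\ge1$. By (\ref{shell}), both factors are $O(1/\ell_P)$ on $Z$. Hence $b_R$ is bounded in $S(1)$.

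\medskip
{\it The inequality.} The difference $Xb_R-\chi_0Xa_R$ has compact support, is bounded in $S(Mh)$, and vanishes where $|H|<M/16$. It therefore equals $g_R^{(1)}H$, with $g_R^{(1)}$ compactly supported and bounded in $S(h)$.

It remains to estimate $Xa_R$ on $Z$. Where $|y|\le2$, (\ref{shell}) gives $|x|\le C\jq$, and so $|\partial_qV|\le Cc\jq$. Hence $|Xy|\le C$ and $|X\jq|\le C\jq$ there. All terms in which $X$ acts on $\chi(y)$, $\theta_\pm(y)$ or $\chi(\jq/R)$ are thus uniformly bounded.

On the support of $\theta_\pm$, (\ref{Npm}) gives $|(w_\pm U)'|\le Cw_\pm c\jq\le CN_\pm$. By (\ref{key}),
\[
XN_\pm\le\omega w_\pm H+CN_\pm .
\]
Since $\chi'(N_\pm/R)\le0$ there, we conclude that
\[
\chi_0Xa_R\ge g^{(2)}_RH-C,\qquad
g_R^{(2)}=\chi_0\,\frac{\omega}{|P|}\sum_\pm\theta_\pm(y)\,\frac{N_\pm}R\,\chi'\Big(\frac{N_\pm}R\Big).
\]
The function $g^{(2)}_R$ is compactly supported and bounded in $S(1/(\ell_q\ell_P))\subset S(h)$. This proves (\ref{crit}) with $g_R=g_R^{(1)}+g_R^{(2)}$.

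The time reversal $(x,P)\to(-x,-P)$ preserves $H$ and the scales and changes the sign of $X$. It supplies the functions needed for $-H$, and Lemma \ref{L1} applies. \hfill$\square$

\subsection{The collapsing borderline}

In Theorem \ref{T2}(b), write $U=\kappa q^d/d+\dots$ with $d=\deg U$, and put $s=4/(d-2)$. In Theorem \ref{T2}(c), write $c=\beta q^2+\dots$ and put $s=1$. In both cases take
\[
[q]=s,\qquad[x]=s+1,\qquad[p]=s+2,\qquad[P]=s+3 .
\]
Then $\sigma=2s+3$, and all monomials of $H$ have dimension at most $\sigma+1$. The flow of $X_0$ is equivalent to
\begin{equation}\label{lead}
\text{(b)}\quad q^{(4)}=\kappa q^{d-1},\qquad\qquad
\text{(c)}\quad q^{(4)}=-\beta\,(q^2\ddot q+q\dot q^2).
\end{equation}
For odd $d$ we may assume $\kappa>0$, by the substitution $z\to-z$.

\medskip
{\it Case {\rm(b)} with $\kappa>0$, and case {\rm(c)}.} There is a solution $q=A\tau^{-s}$, with $\tau=-t>0$ and $A>0$. The amplitude is fixed by $\kappa A^{d-2}=s(s+1)(s+2)(s+3)$ in case (b), and by $\beta A^2=-8$ in case (c).

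Linearize (\ref{lead}) around this solution and try $\delta q=\tau^\nu$. With $Y=\nu^2-3\nu$ we have $\nu(\nu-1)(\nu-2)(\nu-3)=Y(Y+2)$, and we find
\begin{align*}
\text{(b)}\quad&Y(Y+2)=(s+1)(s+2)(s+3)(s+4),&&Y=(s+1)(s+4)\ \text{ or }\ -(s+2)(s+3);\\
\text{(c)}\quad&Y(Y+2)=8(Y+5),&&Y=10\ \text{ or }\ -4 .
\end{align*}
In both cases the positive root gives $\nu=-s-1$ and $\nu=s+4$. The negative root is less than $-9/4$ and gives a complex pair with ${\rm Re}\,\nu=3/2$.

On $\Gamma=\{q>0\}$ put $\rho=q^{1/s}$ and $\xi=(x/\rho^{s+1},\,p/\rho^{s+2},\,P/\rho^{s+3})$. In the time $dt'=\rho\,dt$, the vector $\xi$ obeys an autonomous equation. Our solution is a fixed point $\xi_*$ of this equation, and $t'\to\infty$ as $\tau\to0$.

The mode $\nu=-s-1$ is the shift of time. It is tangent to the dilation orbit and spans the kernel of the differential of $z\mapsto\xi$. The other three modes therefore give a basis of solutions of the linearized equation for $\xi$. They all decay, because $\delta\xi=O(\tau^{{\rm Re}\,\nu+s})$. So all eigenvalues at $\xi_*$ have negative real parts.

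By Lyapunov's theorem, there is a positive definite quadratic form $Q(\xi-\xi_*)$ whose derivative along the flow is negative in a punctured neighbourhood of $\xi_*$. Also $X_0\rho>0$ near $\xi_*$. For small $\delta$, the function $f=\delta-Q(\xi-\xi_*)$ defines an escape cone.

\medskip
{\it Case {\rm(b)} with $d$ even and $\kappa<0$.} There is no power solution now. We use the virial $J=qP+xp$, familiar from the classical analysis of oscillating blow-up \cite{GP}. It satisfies
\[
X_0J=p^2+|\kappa|q^d\ge0 .
\]
The right side cannot vanish on a time interval unless the trajectory is $z=0$.

Let $\varrho$ be a smooth positive function of dimension $1$ on $\R^4\setminus\{0\}$. The field $X_0/\varrho$ commutes with dilations, so its flow $\varphi_t$ is complete. The function $\bar J=\int_0^1J\circ\varphi_t\,dt$ has dimension $\sigma$, and
\[
X_0\bar J=\varrho\,(J\circ\varphi_1-J)>0 .
\]
By homogeneity, $X_0\bar J\ge C^{-1}\varrho^{\sigma+1}$. Also $\bar J\ge J$, so $\bar J$ is positive somewhere.

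Take $\Gamma=\{\bar J>0\}$, $\rho=\bar J^{1/\sigma}$ and $f=\bar J/\varrho^\sigma-\delta$. At $f=0$,
\[
X_0f=\varrho^{-\sigma}X_0\bar J-\sigma\delta\,\varrho^{-1}X_0\varrho\ \ge\ (C^{-1}-C\delta)\,\varrho .
\]
For small $\delta$ this is again an escape cone. Lemma \ref{L2} completes the proof of Theorem \ref{T2}. \hfill$\square$

\subsection{The phase diagram}

We return to the model (\ref{model}). For $\gamma\ne0$, Theorem \ref{T1} applies with $V_*=\gamma x^4/4$. For $\gamma=0$, Theorem \ref{T2} applies with $c=\Omega_1^2+\Omega_2^2+\beta q^2$ and $U=\alpha q^4/4-\Omega_1^2\Omega_2^2q^2/2$. The result does not depend on whether the frequencies are equal.

\begin{center}
\begin{tabular}{lll}
\hline
Couplings & Behaviour & Theorem\\
\hline
$\gamma>0$, any $\alpha,\beta$ & benign & \ref{T1}(a)\\
$\gamma<0$, any $\alpha,\beta$ & collapse & \ref{T1}(b)\\
$\gamma=0$, $\beta>0$, any $\alpha$ & benign & \ref{T2}(a)\\
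$\gamma=0$, $\beta<0$, any $\alpha$ & collapse & \ref{T2}(c)\\
$\gamma=\beta=0$, $\alpha\neq0$ & collapse & \ref{T2}(b)\\
$\gamma=\beta=\alpha=0$ & benign & \ref{T2}(a)\\
\hline
\end{tabular}
\end{center}

This proves the unitarity asserted in \cite{source} for $\beta>0$, $\alpha\ge0$. It also proves it for a positive multiple of $(\Omega^2q^2+\dot q^2)^2$, the interaction for which the variational calculation of \cite{source} was made. Apart from the absence of a ground state, the picture proposed there changes in three ways.
\begin{itemize}
\item Unitarity holds also in the whole quadrant $\beta>0$, $\alpha<0$.
\item The half-axis $\beta=0$, $\alpha>0$ belongs to the collapsing phase. Since $\hat H$ commutes with the conjugation $\psi(q,x)\to\overline{\psi(q,-x)}$, its deficiency indices are equal \cite[Theorem X.3]{ReS}. There are infinitely many self-adjoint extensions, and the Lagrangian does not select one.
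\item For $\beta>0$ there are no singular classical trajectories. The runaways seen numerically in \cite{benign} at $\beta>0$ do not reach infinity in a finite time.
\end{itemize}
Throughout this family, the classical and the quantum problem are well defined for exactly the same couplings.

\section{Discussion}

Unitarity in the presence of ghosts holds on an open set of polynomial interactions and needs no second conservation law. It is a weaker property than stability. We have not shown that the motion is bounded or that the spectrum is pure point, as they are in the integrable model of \cite{DFHMV}. Nor have we classified all the borderline polynomials with $\min_{|x|=1}V_*=0$.

Theorem \ref{T1} has two further applications.
\begin{itemize}
\item It holds for Lagrangians $\frac12|q^{(k)}|^2-V(q,\dots,q^{(k-1)})$ of any order $k\ge2$, with $x=q^{(k-1)}$ and with $V_*$ the part of degree $d$ that depends on $x$ only. In the proofs, let $q$ stand for all the variables $q_i=q^{(i)}$, $i\le k-2$, and $P$ for all their momenta. The term $x\cdot P$ becomes $x\cdot P_{k-2}+\sum_{i<k-2}q_{i+1}\cdot P_i$. In Section 4.1 the extra sum has dimension $d$ and is bounded by $C(|q|^d+|P|^{d/(d-1)})$, so (\ref{coerc}) and the bound on $XN$ are unchanged. In Section 4.2 it contributes neither to $H_0$ nor to $X_0$.

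\item It covers the HD field theory
\[
{\cal L}=\frac12(\Box\phi)^2-g\,(\partial_\mu\phi\,\partial^\mu\phi)^2 ,
\]
whose coupling is dimensionless in four dimensions, when it is put in a spatial box and restricted to any finite number of Fourier modes. Up to a total derivative, the Lagrangian has the form (\ref{L}) with $V_*=g\int\dot\phi^4$. Every such truncation is benign for $g>0$ and collapses for $g<0$. Adding the terms $\phi^2$, $(\partial\phi)^2$, $\phi^4$ and $\phi^2(\partial\phi)^2$ with arbitrary coefficients does not change the answer.
\end{itemize}

For $g>0$ we thus have a regularized interacting HD field theory with a positive norm and a nonperturbative unitary evolution. Our constants depend on the number of modes, and whether the cutoff can be removed remains open.

\end{document}
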